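\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{prop}{}
\newenvironment{Prop}[1]{\renewcommand\theprop{#1}\begin{prop}}{\end{prop}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{The $3$-Flow Conjecture for Triangular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tutte's $3$-Flow Conjecture asserts that every $4$-edge-connected graph has a nowhere zero $3$-flow. The Strong $3$-Flow Conjecture of Jaeger et al.~(1992) asserts that every $5$-edge-connected graph is $\Z_3$-connected. Both are known for $6$-edge-connected graphs and for graphs in the plane or the projective plane. A graph is triangular if each of its edges lies in a cycle of length at most $3$. Xu and Zhang (2003) conjectured that every $4$-edge-connected triangular graph has a nowhere zero $3$-flow.

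We prove their conjecture, even when up to three $3$-edge-cuts are allowed. More generally, a graph has a nowhere zero $3$-flow whenever its vertices of odd degree lie in a $2$-connected triangular subgraph of minimum degree at least $4$. We also prove the Strong $3$-Flow Conjecture for triangular graphs that contain neither $K_4$ nor the wheel with five spokes.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and may have parallel edges. Loops do not affect any question considered here, so we delete them whenever they appear. The \emph{boundary} of an orientation of $G$ is the function that assigns to each vertex its indegree minus its outdegree, modulo~$3$. A \emph{prescription} is a function $p:V(G)\to\Z_3$ whose values sum to zero, and $G$ \emph{achieves} $p$ if $p$ is the boundary of some orientation. By a theorem of Tutte, $G$ has a nowhere zero $3$-flow exactly when it achieves the zero prescription (see \cite{zhang}). If $G$ achieves every prescription, then it is \emph{$\Z_3$-connected}. The two central problems are due to Tutte and to Jaeger et al.~\cite{jlpt}, respectively.

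\begin{conjecture}[$3$-Flow Conjecture]\label{tutte}
Every $4$-edge-connected graph has a nowhere zero $3$-flow.
\end{conjecture}

\begin{conjecture}[Strong $3$-Flow Conjecture]\label{strong}
If $G$ is $5$-edge-connected, then $G$ is $\Z_3$-connected.
\end{conjecture}

Kochol \cite{kochol01,kochol02} proved that Conjecture~\ref{tutte} is equivalent to its restriction to $5$-edge-connected graphs, and also to its extension to bridgeless graphs with at most three $3$-edge-cuts. Building on the work of Thomassen \cite{thomassen}, Lov\'asz et al.~\cite{ltwz} showed that $6$-edge-connected graphs are $\Z_3$-connected. Jafari \cite{jafari} recently showed that three edge-disjoint spanning trees suffice. A $5$-regular graph on more than six vertices satisfies neither hypothesis.

A second line of work restricts the topology of the graph. Conjecture~\ref{tutte} holds in the plane by Gr\"otzsch's Theorem, in the projective plane \cite{sy}, and in the torus \cite{torus}. Conjecture~\ref{strong} was proved in the plane by Lai and Li \cite{laili} (see also \cite{rty}), and in the projective plane by de Jong and Richter \cite{djr}.

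A third line of work assumes that the graph has many triangles and places no restriction on its genus. A graph is \emph{triangular} if each edge lies in a cycle of length at most $3$. These graphs are a natural test of Conjecture~\ref{tutte}. As Li et al.~\cite{llw} point out, most of the known graphs with four $3$-edge-cuts and no nowhere zero $3$-flow are built from copies of $K_4$. Xu and Zhang \cite{xz} posed the following problem.

\begin{conjecture}[Xu and Zhang]\label{xzconj}
Every $4$-edge-connected triangular graph has a nowhere zero $3$-flow.
\end{conjecture}

Conjecture~\ref{xzconj} is known for squares of graphs \cite{xz}, for locally connected graphs \cite{lai}, and for graphs in which every edge lies in two triangles \cite{hou}. The edges of a triangular graph split into triangularly connected pieces, which we define in Section~\ref{prelim}. The case of a single piece was settled by DeVos et al.~\cite{dxy} and Fan et al.~\cite{fan}, and Li et al.~\cite{llw} treated graphs with a spanning triangle-tree. Zhou \cite{zhou} settled the case in which each piece either is $\Z_3$-connected or has no nowhere zero $3$-flow. DeVos asked whether all $4$-edge-connected triangular graphs are $\Z_3$-connected, but Lai et al.~\cite{lxz} found counterexamples. Thus Conjecture~\ref{xzconj} cannot be deduced from $\Z_3$-connectivity in general.

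We prove Conjecture~\ref{xzconj} in the stronger form suggested by Kochol's equivalence.

\begin{theorem}\label{main1}
Every triangular graph with at most three $3$-edge-cuts has a nowhere zero $3$-flow.
\end{theorem}

Only a subgraph needs to be triangular, and the other edges may be arbitrary.

\begin{theorem}\label{main2}
Suppose that $G$ has a $2$-connected triangular subgraph of minimum degree at least $4$ that contains every vertex of odd degree in $G$. Then $G$ has a nowhere zero $3$-flow.
\end{theorem}

For general prescriptions our result is partial, since we have to exclude two small subgraphs. Let $W_k$ denote the wheel with $k$ spokes, so that $W_3=K_4$.

\begin{theorem}\label{main3}
Every $5$-edge-connected triangular graph with no $K_4$ or $W_5$ subgraph is $\Z_3$-connected.
\end{theorem}

Conjectures~\ref{tutte} and~\ref{strong} themselves remain open.

Theorems~\ref{main1} and~\ref{main2} rest on one operation. A cycle may be replaced by a single edge between any two of its vertices, and this changes the parity of exactly those two degrees. We choose such replacements throughout the graph so that every degree becomes even. The local tools, lifting edges and absorbing parallel edges, are standard \cite{dxy,fan,lai}, and the bull-reduction of \cite{llw} is essentially one such replacement. The global parity argument is in the spirit of Jaeger's $4$-flow theorem \cite{jaeger} and Catlin's collapsible graphs \cite{catlin}.

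Section~\ref{prelim} sets up these ideas. Section~\ref{one} treats a single piece, Section~\ref{many} combines the pieces, and Section~\ref{presc} proves Theorem~\ref{main3}. We deduce Theorems~\ref{main1} and~\ref{main2} in Section~\ref{disc}.

\section{Preliminaries}\label{prelim}

\subsection*{Basic Definitions}

A set is \emph{even} if it has even size, and $\sd$ denotes symmetric difference. We write $O(G)$ for the set of vertices of odd degree in $G$. If $G$ is connected and $T\subseteq V(G)$ is even, then $G$ has a subgraph $J$ with $O(J)=T$, called a \emph{$T$-join}. A graph is \emph{$2$-connected} if it is connected, has at least two vertices, and has no cut vertex. To \emph{lift} two edges $uv$ and $vw$ is to replace them by a new edge $uw$.

\begin{lemma}\label{grow}
A $\Z_3$-connected graph remains $\Z_3$-connected if we add an edge between two of its vertices, or if we add a new vertex joined to it by two edges. In particular, a cycle of length $2$ is $\Z_3$-connected.
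\end{lemma}
\begin{proof}
Orient the new edges first, so as to meet the prescription at the new vertex if there is one. This is possible because two edges can contribute any of $-2$, $0$, and $2$. The original graph achieves the prescription that remains.
\end{proof}

\subsection*{Changing Parities}

Let $H$ and $J$ be graphs with $V(J)\subseteq V(H)$. We say that $H$ \emph{simulates} $J$ if every prescription achieved by $J$, extended by zero, is achieved by $H$. This relation is transitive. If a subgraph $H$ of $G$ simulates $J$, then $G$ simulates the graph obtained by replacing the edges of $H$ with those of $J$.

\begin{definition}
A graph $H$ \emph{resolves} an even set $T\subseteq V(H)$ if $H$ simulates a graph $J$ with $O(J)=O(H)\sd T$.
\end{definition}

Every graph resolves the empty set.

\begin{lemma}\label{rules}\mbox{}
\begin{enumerate}
\item If a subgraph of $G$ resolves $T$, then so does $G$. If two edge-disjoint subgraphs of $G$ resolve $T_1$ and $T_2$, then $G$ resolves $T_1\sd T_2$.
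\item If $G$ simulates a graph $G'$ with $O(G')=O(G)\sd T_1$, and $G'$ resolves $T_2$, then $G$ resolves $T_1\sd T_2$. In particular, a set that is resolved after lifting a pair of edges was resolved before.
\item A $\Z_3$-connected graph simulates every graph on its vertex set, and resolves every even set of its vertices.
\item A cycle resolves every pair of its vertices. A connected union of edge-disjoint triangles resolves every even set of its vertices.
\item If $G$ resolves $O(G)$, then $G$ has a nowhere zero $3$-flow.
\end{enumerate}
\end{lemma}
\begin{proof}\mbox{}
\begin{enumerate}
\item Boundaries and degrees are additive over edge-disjoint subgraphs.
\item The first statement is transitivity. Lifting preserves the parity of every degree, and an orientation of the new edge is simulated by orienting the two lifted edges as a directed path.
\item The first statement holds by definition. For the second, every even set is $O(J)$ for some matching $J$.
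\item Let $a$ and $b$ be vertices of a cycle. Lifting at each of its other vertices produces two parallel edges $ab$, and these resolve $\{a,b\}$ by (3) and Lemma~\ref{grow}. Hence a triangle resolves each even set of its vertices. Given an even set $T$ in a connected union of edge-disjoint triangles, take a $T$-join $J$. Then $T$ is the symmetric difference of the sets $O(J\cap C)$ over the given triangles $C$, and (1) applies.
\item The graph $G$ simulates a graph with all degrees even, and an Eulerian orientation of that graph has boundary zero.\qedhere
\end{enumerate}
\end{proof}

We use parts (1) and (2) without further comment.

\subsection*{Linked Triangles}

Call two cycles \emph{adjacent} if they have a common edge. A non-empty family of cycles is \emph{linked} if it is connected under this adjacency. A graph is \emph{triangularly connected} if it is the union of a linked family of cycles of length at most $3$. In a triangular graph, the maximal linked families of such cycles partition the edges into triangularly connected subgraphs. These are the \emph{pieces} of the graph.

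The next lemma is well known \cite{dxy,fan}.

\begin{lemma}\label{collapse}
A triangularly connected graph with two parallel edges is $\Z_3$-connected. In particular, doubling an edge of a triangularly connected graph gives a $\Z_3$-connected graph.
\end{lemma}
\begin{proof}
Order the linked family so that its first cycle contains one of the parallel edges and each later cycle is adjacent to an earlier one. Start with the parallel pair and add the cycles in this order. Each cycle brings at most one new vertex, joined by two edges to the earlier vertices, so Lemma~\ref{grow} applies.
\end{proof}

To \emph{glue} one graph to another is to identify an edge of the first, together with its ends, with an edge of the second. The graphs are otherwise disjoint, and the common edge is kept. A wheel $W_k$ is \emph{odd} if $k$ is odd. The following result is needed only in Section~\ref{presc}.

\begin{theorem}[Fan et al.~\cite{fan}]\label{fanthm}
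A triangularly connected graph that is not $\Z_3$-connected is obtained from triangles and odd wheels by repeated gluing.
\end{theorem}

We call these triangles and wheels the \emph{summands}. They are glued in a tree pattern, so the graph can be built by starting with any chosen summand and gluing on the others one at a time.

\subsection*{Frames}

Let $B$ be a simple triangularly connected graph with at least four vertices. A \emph{frame} of $B$ is a linked family $\cF$ of triangles that covers $V(B)$ and is minimal with these two properties. A vertex that lies in exactly one triangle of $\cF$ is an \emph{ear}, and the opposite edge of that triangle is its \emph{base}.

Since $|\cF|\geq 2$, a triangle of $\cF$ contains at most one ear. If it contains an ear, then the base is the only edge that it shares with other triangles of $\cF$. Removing it therefore leaves a linked family, which covers the base and all vertices other than the ear. Conversely, if $\cF\setminus\{C\}$ is linked, then $C$ contains an ear, by minimality.

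Fix a spanning tree $\Gamma$ of the adjacency graph of $\cF$. Every leaf of $\Gamma$ contains an ear. A node of $\Gamma$ is \emph{outer} if it is not a leaf and at most one of its neighbours is not a leaf. Every tree with at least three nodes has an outer node.

Given an outer node $C$, choose a neighbour $C'$ such that all the other neighbours of $C$ are leaves. Write $C=uvy$, where $uv$ is the edge shared with $C'$. Let $\cF'$ be the maximal linked subfamily of $\cF\setminus\{C\}$ that contains $C'$, let $B'$ be its union, and let
$$\cL=\cF\setminus(\cF'\cup\{C\}).$$
Each member of $\cL$ is a leaf of $\Gamma$ adjacent to $C$. It has no edge in common with $B'$, so the base of its ear is $uy$ or $vy$.

\begin{lemma}\label{types}
Suppose that the ears of the members of $\cL$ have distinct bases. Then $C$ is of one of the following types.
\begin{description}
\item[Type 1:] The vertex $y$ and the ear of some leaf adjacent to $C$ are two ears with base $uv$.
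\item[Type 2:] The union $L$ of $\cL$ is a connected union of edge-disjoint triangles, $V(B)=V(B')\cup V(L)$, and $|V(B')\cap V(L)|\geq 2$.
\item[Type 3:] After possibly exchanging $u$ and $v$, we have $\cL=\{xuy\}$ and $V(B)\setminus V(B')=\{x,y\}$.
\end{description}
If $C$ is of Type 2 and $B'$ resolves every even proper subset of $V(B')$, then $B$ resolves every even subset of $V(B)$.
\end{lemma}
\begin{proof}
We have $|\cL|\leq 2$. If $\cL=\emptyset$, then $\cF\setminus\{C\}$ is linked, so $C$ contains an ear, which must be $y$. A leaf adjacent to $C$ then shares $uv$ with it, and $C$ is of Type 1. If $|\cL|=2$, then the two triangles meet only in $y$ and their union contains $u$ and $v$, so $C$ is of Type 2. If $|\cL|=1$, then $C$ is of Type 2 when $y\in V(B')$, and of Type 3 otherwise.

For the last statement, let $a$ and $b$ be distinct vertices of $V(B')\cap V(L)$. Any even $T\subseteq V(B)$ can be written as $T_1\sd T_2$ with even sets $T_1\subseteq V(L)$ and $T_2\subseteq V(B')$. If $T_2=V(B')$, replace $T_1$ and $T_2$ by their symmetric differences with $\{a,b\}$. Now $B'$ resolves $T_2$, and $L$ resolves $T_1$ by Lemma~\ref{rules}(4). These two graphs are edge-disjoint.
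\end{proof}

\subsection*{The Incidence Graph}

Let $H$ be a connected graph whose edges are partitioned into connected subgraphs, which we again call pieces. The \emph{incidence graph} $I$ has a node for each vertex and each piece of $H$, and an edge $vB$ whenever the vertex $v$ lies in the piece $B$. It is connected. Let $Z$ be the vector space of functions $\varphi:E(I)\to\Z_3$ that sum to zero at every node. Since $I$ is bipartite, this is the space of $\Z_3$-flows of $I$, with all edges directed towards the pieces.

For $D\subseteq E(I)$, the linear forms $\varphi\mapsto\varphi(e)$ on $Z$, where $e\in D$, span a space of dimension
\begin{equation}\label{rank}
r(D)=|D|-c(I-D)+1,
\end{equation}
where $c$ counts components. Indeed, their common kernel is the flow space of $I-D$. In particular, these forms are independent exactly when $I-D$ is connected.

\begin{theorem}[Rado \cite{rado}]\label{radothm}
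Let $\Lambda_1,\dots,\Lambda_k$ be finite sets of vectors. Suppose that, for each $s$, the union of any $s$ of them spans a space of dimension at least $s$. Then there are linearly independent vectors $\lambda_1\in\Lambda_1,\dots,\lambda_k\in\Lambda_k$.
\end{theorem}

\section{Triangularly Connected Graphs}\label{one}

We first show that a triangularly connected graph fails to resolve at most one even set.

\begin{theorem}\label{proper}
A triangularly connected graph $B$ resolves every even proper subset of $V(B)$.
\end{theorem}

\begin{proof}
Take a counterexample $B$ with as few vertices as possible, and let $T$ be an even proper subset of $V(B)$ that it does not resolve. We prove the following properties, which together contradict Lemma~\ref{types}.
\begin{description}
\item[TC1:] The graph $B$ is simple and has at least four vertices.
\end{description}
This allows us to fix a frame $\cF$ and a tree $\Gamma$.
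\begin{description}
\item[TC2:] Every ear belongs to $T$.
\item[TC3:] No two ears have the same base.
\item[TC4:] No outer node is of Type 2 or Type 3.
\end{description}

\begin{Prop}{TC1}\label{tc1}
The graph $B$ is simple and has at least four vertices.
\end{Prop}
\begin{proof}
Otherwise $B$ is a triangle, or is $\Z_3$-connected by Lemma~\ref{collapse}. In both cases it resolves $T$, by Lemma~\ref{rules}.
\end{proof}

\begin{Prop}{TC2}\label{tc2}
Every ear belongs to $T$.
\end{Prop}
\begin{proof}
Let $x$ be an ear. The triangles of $\cF$ that avoid $x$ form a triangularly connected graph on $V(B)\setminus\{x\}$. Lifting the two frame edges at $x$ doubles an edge of this graph, which makes it $\Z_3$-connected. If $x\notin T$, then it resolves $T$.
\end{proof}

\begin{Prop}{TC3}\label{tc3}
No two ears have the same base.
\end{Prop}
\begin{proof}
Suppose that $x$ and $x'$ are ears with base $uv$. Both lie in $T$, and the cycle $uxvx'$ resolves $\{x,x'\}$. The set $T'=T\setminus\{x,x'\}$ is an even proper subset of $V(B)\setminus\{x,x'\}$. If $|\cF|=2$, then $T'$ is empty. Otherwise the remaining triangles form a triangularly connected graph on $V(B)\setminus\{x,x'\}$, and this graph resolves $T'$ by minimality. In either case $B$ resolves $T$.
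\end{proof}

\begin{Prop}{TC4}\label{tc4}
No outer node is of Type 2 or Type 3.
\end{Prop}
\begin{proof}
We use the notation of Lemma~\ref{types}. In both types $B'$ has fewer vertices than $B$, so it resolves every even proper subset of $V(B')$. The last statement of that lemma therefore excludes Type 2. In Type 3 we have $x\in T$ by \ref{tc2}, and there are three cases.
\begin{enumerate}
\item If $y\in T$, then the triangle $xuy$ resolves $\{x,y\}$. The set $T\setminus\{x,y\}$ is a proper subset of $V(B')$, so $B'$ resolves it.
\item If $y\notin T$ and $u\in T$, then the triangle $xuy$ resolves $\{x,u\}$. The set $T\setminus\{x,u\}$ is contained in $V(B')\setminus\{u\}$, so $B'$ resolves it.
\item If $y\notin T$ and $u\notin T$, lift $xy$ and $yv$. The union of $B'$ and the new triangle $xuv$ is triangularly connected, with vertex set $V(B)\setminus\{y\}$. Since $u\notin T$, it resolves $T$ by minimality.
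\end{enumerate}
In each case $B$ resolves $T$, which is a contradiction.
\end{proof}

By \ref{tc3}, the frame has at least three triangles, so $\Gamma$ has an outer node. Again by \ref{tc3}, Lemma~\ref{types} applies to this node, and the node is not of Type 1. This contradicts \ref{tc4}.
\end{proof}

The word ``proper'' cannot be omitted. For example, $K_4$ has no nowhere zero $3$-flow, so it does not resolve its vertex set. Call a graph \emph{exceptional} if it has an even number of vertices and does not resolve its vertex set.

\begin{theorem}\label{four}
An exceptional triangularly connected graph $B$ has at least four vertices of degree at most $3$.
\end{theorem}

\begin{proof}
By Lemma~\ref{collapse}, $B$ is simple. The result is then clear if $|V(B)|=4$, so assume that $|V(B)|\geq 6$. Fix a frame $\cF$ and a tree $\Gamma$. By Theorem~\ref{proper} and Lemma~\ref{types}, no outer node is of Type 2.

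\begin{claim}\label{eardeg}
Every ear has degree at most $3$ in $B$.
\end{claim}
\begin{proof}
Lift the two frame edges at an ear $x$. As in \ref{tc2}, we obtain a $\Z_3$-connected subgraph on $V(B)\setminus\{x\}$. If $x$ had two further edges, then the whole lifted graph would be $\Z_3$-connected by Lemma~\ref{grow}, and $B$ would resolve $V(B)$.
\end{proof}

\begin{claim}\label{ydeg}
If $C=uvy$ is an outer node of Type 3, then $y$ has degree $3$ in $B$.
\end{claim}
\begin{proof}
Suppose that $y$ has a neighbour $z$ other than $x$, $u$, and $v$. Then $z\in V(B')$. Lifting $uy$ and $yv$ turns $B'$ into a $\Z_3$-connected graph $B^+$. The set $V(B')$ is even, so there is a graph $J$ on $V(B')$ that contains an edge $zu$ and has $O(J)=O(B^+)\sd V(B')$. Replace $B^+$ by $J$, using Lemma~\ref{rules}(3). The resulting graph contains the cycle $uxyz$, which resolves $\{x,y\}$. Hence $B$ resolves $V(B')\cup\{x,y\}=V(B)$, which is a contradiction.
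\end{proof}

Suppose first that $\Gamma$ is not a star. Deleting its leaves gives a tree with at least two leaves, and these are outer nodes of $\Gamma$. Let $C$ be one of them. We show that there are two vertices of degree at most $3$ that lie in no triangles of $\cF$ other than $C$ and its adjacent leaves. If $C$ is adjacent to at least two leaves, take two of their ears. Otherwise $|\cL|\leq 1$, so $C$ is of Type 1 or Type 3, and we take $y$ and the ear of the adjacent leaf. Claims~\ref{eardeg} and~\ref{ydeg} give the degree bounds. Two different choices of $C$ yield four distinct vertices.

Now suppose that $\Gamma$ is a star with centre $C$ and $k$ leaves. Then $|V(B)|=k+3$, so $k$ is odd. By Claim~\ref{eardeg}, we may assume that $k=3$. If the ears of the leaves had three distinct bases, then the leaves would be edge-disjoint triangles with a connected spanning union, and $B$ would resolve $V(B)$. So two of the bases coincide. Choose $C'$ to be one of the corresponding leaves. Then $|\cL|\leq 1$, and $C$ is of Type 1 or Type 3. In both cases $y$ is a fourth vertex of degree at most $3$.
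\end{proof}

A cycle of length $4$ also satisfies the conclusions of Theorems~\ref{proper} and~\ref{four}. We can therefore allow such cycles as pieces in the next section.

\section{Triangular Graphs}\label{many}

\begin{definition}
A \emph{TQ graph} is a graph $H$, together with an even set $T\subseteq V(H)$ and a partition of its edges into pieces, such that:
\begin{enumerate}
\item $H$ is $2$-connected,
\item every piece is triangularly connected or is a cycle of length $4$, and
\item at most three vertices of $T$ have degree at most $3$ in $H$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{tq}
Every TQ graph $H$ resolves its specified set $T$.
\end{theorem}

\begin{proof}
Let $I$ be the incidence graph. A vertex of $H$ is \emph{private} if it lies in only one piece, and \emph{shared} otherwise. Let $\cK$ be the set of exceptional pieces all of whose private vertices belong to $T$. For $B\in\cK$, let $D_B$ be the set of edges of $I$ that join $B$ to shared vertices.

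\begin{claim}\label{bridge}
If $v$ is shared, then no edge $vB$ is a bridge of $I$.
\end{claim}
\begin{proof}
Otherwise both components of $I-vB$ contain a piece. The unions of the pieces on the two sides meet only in $v$, so $v$ is a cut vertex of $H$.
\end{proof}

\begin{claim}\label{reps}
There are edges $e_B\in D_B$, one for each $B\in\cK$, whose deletion leaves $I$ connected.
\end{claim}
\begin{proof}
Let $\cS$ be a non-empty subset of $\cK$, and let $D=\bigcup_{B\in\cS}D_B$. By \eqref{rank} and Theorem~\ref{radothm}, it suffices to show that $r(D)\geq|\cS|$.

Each $B\in\cS$ has four vertices of degree at most $3$ in $B$, by Theorem~\ref{four} or because it is a cycle of length $4$. If such a vertex is private, then it belongs to $T$ and has degree at most $3$ in $H$. There are at most three such vertices in total, so
$$|D|\geq 4|\cS|-3.$$
At most $|\cS|$ components of $I-D$ contain a member of $\cS$. Every other component is incident with at least two edges of $D$, by Claim~\ref{bridge} and the connectivity of $I$. Each edge of $D$ has an end in $\cS$, so there are at most $|D|/2$ of these other components. Therefore
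$$r(D)\geq |D|-\left(|\cS|+\frac{|D|}{2}\right)+1=\frac{|D|}{2}-|\cS|+1\geq|\cS|-\frac12.$$
Since $r(D)$ is an integer, the claim follows.
\end{proof}

Delete the edges given by Claim~\ref{reps}, and take a $T$-join $J$ in the remaining connected graph. For each piece $B$, let
$$T_B=\{v\in V(B):vB\in E(J)\}.$$
Each piece has even degree in $J$, so each $T_B$ is even. A vertex of $H$ has odd degree in $J$ exactly when it belongs to $T$, so the symmetric difference of the sets $T_B$ is $T$.

Suppose that $B$ is exceptional. If $B\in\cK$, then $T_B\neq V(B)$ because $e_B\notin E(J)$. If $B\notin\cK$, then $B$ has a private vertex outside $T$. This vertex has degree $1$ in $I$ and even degree in $J$, so again $T_B\neq V(B)$. By Theorem~\ref{proper} and Lemma~\ref{rules}(4), every piece $B$ therefore resolves $T_B$. The pieces are edge-disjoint, so $H$ resolves $T$.
\end{proof}

\section{General Prescriptions}\label{presc}

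We now prove Theorem~\ref{main3}. The prescription is divided among the pieces, with one linear equation imposed on each piece that is not $\Z_3$-connected.

Let $B$ be such a piece. It is simple by Lemma~\ref{collapse}, and we fix its summands as in Theorem~\ref{fanthm}. Let $X_B$ be the set of vertices of the following three kinds, where degrees are taken in $B$. To each of them we attach an equation for a prescription $q$ on $B$.
\begin{enumerate}
\item[a.] A vertex $x$ of degree $2$, with the equation $q(x)=0$.
\item[b.] A vertex $x$ of degree $3$ on the rim of a wheel summand, with the equation $q(x)=1$.
\item[c.] A vertex $y$ of degree $3$ that has a neighbour of degree $2$, with the equation $q(y)-q(x)=0$, where $x$ is one fixed such neighbour.
\end{enumerate}
No vertex is of two kinds, since the neighbours of a vertex of kind (b) all lie in its wheel.

\begin{lemma}\label{control}
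If a prescription $q$ on $B$ satisfies at least one of these equations, then $B$ achieves $q$.
\end{lemma}
\begin{proof}
In case (a), the graph $B-x$ is a single edge or is triangularly connected. Lifting the two edges at $x$ doubles one of its edges, and the result is $\Z_3$-connected. This argument applies to a vertex of degree $2$ in any simple triangularly connected graph.

In case (b), let $h$ be the hub of the wheel, and let $a$ and $b$ be the other neighbours of $x$. No other summand contains $x$, and deleting a rim vertex from a wheel leaves a triangularly connected graph. Hence $B-x$ is triangularly connected. Direct $bx$ towards $x$, and lift $ax$ and $xh$. This meets the prescription at $x$ and doubles the edge $ah$, so Lemma~\ref{collapse} completes the orientation.

In case (c), we may assume that $q(x)\neq 0$, by case (a). Reversing an orientation negates its boundary, so we may assume that $q(x)=q(y)=1$. Direct both edges at $x$ away from $x$. This contributes $-2\equiv 1$ at $x$ and $1$ at $y$. The prescription that remains on $B-x$ vanishes at $y$. Since $y$ has degree $2$ in the triangularly connected graph $B-x$, the argument for case (a) applies.
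\end{proof}

\begin{lemma}\label{weight}
If $B$ contains neither $K_4$ nor $W_5$, then
$$\sum_{v\in X_B}\bigl(4-\deg_B(v)\bigr)\geq 6.$$
\end{lemma}
\begin{proof}
For a graph built from summands, let $\omega$ be twice the number of vertices of kind (a) plus the number of kind (b). Unless the graph is a triangle, a vertex of kind (a) has no neighbour of kind (a) or (b). The two ends of an edge therefore contribute at most $2$ to $\omega$. Gluing on a summand changes only the degrees of these two ends, and its new vertices contribute at least $2$. Thus, once the graph has at least four vertices, gluing does not decrease $\omega$.

If $B$ has a wheel summand, start with that summand. It has at least seven rim vertices, so $\omega\geq 7$.

Otherwise $B$ is a $2$-tree, that is, all its summands are triangles. The first paragraph shows that every $2$-tree has at least two vertices of degree $2$. If $B$ has at least three, the lemma holds, so assume that it has exactly two, say $x$ and $x'$. It remains to find two vertices of kind (c). If $|V(B)|=4$, take the other two vertices. If $|V(B)|\geq 5$, then $B-x$ is a $2$-tree and has a vertex $y\neq x'$ of degree $2$. In $B$, this vertex has degree $3$ and is adjacent to $x$. In the same way, $x'$ has a neighbour $y'$ of degree $3$. Suppose that $y=y'$, and let $u$ be the third neighbour of $y$. Then $xyu$ and $x'yu$ are triangles that are adjacent to no other triangle, so $|V(B)|=4$. Hence $y\neq y'$.
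\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $G$ satisfy the hypotheses and have at least two vertices, and let $p$ be a prescription. Let $I$ be the incidence graph of $G$ and its pieces. A \emph{division} of $p$ is a function $\varphi:E(I)\to\Z_3$ that sums to $p(v)$ at each vertex $v$ of $G$ and to zero at each piece. Since $I$ is connected and $p$ sums to zero, divisions exist, and they form a coset of $Z$. A division gives each piece $B$ the prescription $q_B(v)=\varphi(vB)$. If every piece $B$ achieves $q_B$, then $G$ achieves $p$.

Let $\cK$ be the set of pieces that are not $\Z_3$-connected. For $B\in\cK$, let $D_B=\{vB:v\in X_B\}$. Let $\Lambda_B$ be the set of linear forms on $Z$ given by the left-hand sides of the equations (a)--(c) for $q_B$. These forms have the same span as the coordinate forms indexed by $D_B$.

\begin{claim}\label{rank3}
If $\cS$ is a non-empty subset of $\cK$ and $D=\bigcup_{B\in\cS}D_B$, then $r(D)\geq|\cS|$.
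\end{claim}
\begin{proof}
For an edge $e=vB$ in $D$, put $d(e)=\deg_B(v)\in\{2,3\}$. Let $K$ be a component of $I-D$ that contains no member of $\cS$. Let $A$ be the set of vertices of $G$ in $K$, which is non-empty, and let $D(K)$ be the set of edges of $D$ incident with $K$. We show that
\begin{equation}\label{five}
\sum_{e\in D(K)}d(e)\geq 5.
\end{equation}
If $A=V(G)$, then $D(K)=D$, and $|D|\geq 3$ by Lemma~\ref{weight}. Otherwise, consider an edge $vw$ of $G$ with $v\in A$ and $w\notin A$, and let $B$ be its piece. If $vB\notin D$, then $B$ lies in $K$, so $B\notin\cS$, and hence $w\in A$. This is impossible, so $vB\in D(K)$. Since $G$ is $5$-edge-connected, \eqref{five} follows.

By \eqref{five}, either $|D(K)|\geq 3$, or $|D(K)|=2$ and one of its edges has $d(e)=3$. In both cases $\sum_{e\in D(K)}(d(e)-1)\geq 3$. The sets $D(K)$ are disjoint, and at most $|\cS|$ components of $I-D$ contain a member of $\cS$. Using \eqref{rank} and then Lemma~\ref{weight}, we obtain
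$$r(D)\geq |D|-|\cS|-\frac13\sum_{e\in D}\bigl(d(e)-1\bigr)+1=\frac13\sum_{e\in D}\bigl(4-d(e)\bigr)-|\cS|+1\geq|\cS|+1,$$
as required.
\end{proof}

By Claim~\ref{rank3} and Theorem~\ref{radothm}, we can choose linearly independent forms $\lambda_B\in\Lambda_B$, one for each $B\in\cK$. Some division of $p$ therefore satisfies all of the corresponding equations. Lemma~\ref{control} shows that each $B\in\cK$ achieves $q_B$, and the other pieces are $\Z_3$-connected. Hence $G$ achieves $p$.
\end{proof}

\section{Discussion}\label{disc}

We can now deduce the two theorems on nowhere zero $3$-flows.

\begin{proof}[Proof of Theorem~\ref{main2}]
The given subgraph, with its pieces and the set $T=O(G)$, is a TQ graph. By Theorem~\ref{tq}, it resolves $O(G)$, and hence so does $G$. Now apply Lemma~\ref{rules}(5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
It suffices to find a nowhere zero $3$-flow in each block $H$ of $G$ that has an edge. Such a block is $2$-connected and triangular, and has minimum degree at least $2$. The edges of $H$ at a vertex of degree $3$ in $H$ form a $3$-edge-cut of $G$. Unless $|V(H)|=2$, different vertices give different cuts. Thus $H$ has at most three vertices of degree $3$, and it is a TQ graph with $T=O(H)$. Theorem~\ref{tq} and Lemma~\ref{rules}(5) finish the proof.
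\end{proof}

In particular, on every surface, the $3$-Flow Conjecture holds for the graphs in which each edge is incident with a triangular face. The pieces of length $4$ in Theorem~\ref{tq} give further cases. For instance, let a finite group be generated by elements $a$ and $b$, each of order $3$ or $4$, with $b\notin\{a,a^{-1}\}$. The cosets of $\langle a\rangle$ and $\langle b\rangle$ partition the edges of the corresponding $4$-regular Cayley graph into cycles of length $3$ or $4$. This graph is $2$-connected, so every Cayley graph of the group whose connection set contains $a$ and $b$ has a nowhere zero $3$-flow.

The graph $K_4$ shows that Theorem~\ref{main1} fails with four $3$-edge-cuts, and that Theorem~\ref{main2} fails with minimum degree $3$. Attaching a copy of $K_5$ at each vertex of $K_4$ gives a connected triangular graph of minimum degree $4$ with no nowhere zero $3$-flow. Hence the $2$-connectivity in Theorem~\ref{main2} is also needed.

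Allowing even a sparse matching of edges to lie in no triangle would turn Conjecture~\ref{xzconj} into the full $3$-Flow Conjecture. Indeed, replace each vertex of a $4$-edge-connected graph by a large clique, and attach the old edges at distinct vertices. The new graph is $4$-edge-connected, and the edges that lie in no triangle form a matching. Contracting the cliques turns any nowhere zero $3$-flow of the new graph into one of the original graph.

Two intermediate problems remain. The first is to remove the excluded subgraphs from Theorem~\ref{main3}. For $K_4$ and $W_5$, the sum in Lemma~\ref{weight} is only $4$ and $5$, so our count does not reach them. The second is to prove the $3$-Flow Conjecture for graphs in which every edge lies in a cycle of length at most $4$. Theorem~\ref{tq} uses cycles of length $4$ only as edge-disjoint pieces, and we do not know an analogue of Theorem~\ref{proper} for overlapping ones.

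\end{document}
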